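\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\LL{\mathcal L}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\one{\mathbf 1}
\def\loc{\mathrm{loc}}
\def\ez{\varepsilon}

\begin{document}
\title{\bf Heat kernel gradients and harmonic functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a doubling Dirichlet space with a Gaussian upper bound for its heat kernel, and let $p\in(2,\infty]$. Under a local Poincar\'e inequality, Coulhon, Jiang, Koskela and Sikora proved the equivalence of three properties:

(i) $(RH_p)$: an interior $L^p$-bound for gradients of harmonic functions;

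(ii) $(GLY_p)$: a Gaussian $L^p$-bound for the gradient of the heat kernel;

(iii) $(G_p)$: an $L^p$-bound for the gradient of the heat semigroup.

We give a short proof, based on a telescoping sum of gradients of harmonic replacements. It treats all $p$ at once and needs no Poincar\'e inequality. We also prove directly, under the original hypotheses, that these properties are equivalent to a generalised Bakry--\'Emery condition when $p=\infty$, and to the $L^p$-boundedness of the Riesz transform when $p<\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Two-sided Gaussian bounds for the heat kernel amount to volume doubling together with a Poincar\'e inequality \cite{Gr,SC,St3}. The corresponding bound for the gradient, obtained by Li and Yau \cite{LY} under non-negative Ricci curvature, is more delicate. Coulhon, Jiang, Koskela and Sikora \cite{CJKS} showed that this bound and its $L^p$-versions can be read off from harmonic functions. The purpose of this paper is to simplify the proof of their results.

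We work in their setting. The space $X$ is connected, locally compact, separable, metrisable and non-compact, and $\mu$ is a Radon measure with full support. The Dirichlet form $\E$ on $L^2(X,\mu)$ is regular and strongly local, has domain $W^{1,2}(X)$, and admits a carr\'e du champ: $\E(f,\varphi)=\int\langle\nabla f,\nabla\varphi\rangle\,d\mu$. The intrinsic distance
$$d(x,y)=\sup\{f(x)-f(y):\ f\in W^{1,2}_\loc(X)\text{ continuous},\ |\nabla f|\le1\}$$
is assumed to be a complete metric inducing the topology. Then $X$ is geodesic and unbounded, and closed balls are compact \cite{St1}. We call $(X,d,\mu,\E)$ a \emph{non-compact Dirichlet metric measure space}.

Let $\LL\ge0$ be the operator associated with $\E$, let $\D(\LL)$ be its domain, and let $H_t=e^{-t\LL}$. For an open set $\Omega$, the space $W^{1,p}(\Omega)$ consists of the $f\in W^{1,2}_\loc(\Omega)$ with $f,|\nabla f|\in L^p(\Omega)$. The space $W^{1,2}_0(\Omega)$ is the closure in $W^{1,2}(X)$ of the functions compactly supported in $\Omega$. A function $u\in W^{1,2}(\Omega)$ is \emph{harmonic} if $\int\langle\nabla u,\nabla\varphi\rangle\,d\mu=0$ for all $\varphi\in W^{1,2}_0(\Omega)$.

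Write $V(x,r)=\mu(B(x,r))$. Our two standing hypotheses are the doubling property
\begin{equation}\tag{$D$}
V(x,2r)\le C\,V(x,r),
\end{equation}
and the existence of a kernel $h_t$ for $H_t$ with
\begin{equation}\tag{$UE$}
h_t(x,y)\le \frac{C}{V(x,\sqrt t)}\,e^{-c\,d(x,y)^2/t}.
\end{equation}
The Poincar\'e inequality $(P_p)$ states that, for every ball $B$ of radius $r$ and every $f\in W^{1,p}(B)$,
\begin{equation}\tag{$P_p$}
\fint_B|f-f_B|\,d\mu\le Cr\Big(\fint_B|\nabla f|^p\,d\mu\Big)^{1/p}.
\end{equation}
Here $f_B=\fint_Bf\,d\mu$, and for $p=\infty$ an $L^p$-average means the essential supremum. Condition $(P_{p,\loc})$ asks for the same inequality when $r<r_0$, for each $r_0$, with $C$ depending on $r_0$.

\begin{defn}
Let $p\in[2,\infty]$. Condition $(RH_p)$ holds if, for every ball $B$ of radius $r$ and every $u$ harmonic in $2B$,
\begin{equation}\tag{$RH_p$}
\Big(\fint_B|\nabla u|^p\,d\mu\Big)^{1/p}\le\frac Cr\fint_{2B}|u|\,d\mu .
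\end{equation}
Condition $(G_p)$ holds if, for all $t>0$ and $f\in L^p$,
\begin{equation}\tag{$G_p$}
\|\nabla H_tf\|_p\le Ct^{-1/2}\|f\|_p .
\end{equation}
For $p<\infty$, condition $(GLY_p)$ holds if there is $\gamma>0$ such that, for all $t>0$ and a.e.\ $y$,
\begin{equation}\tag{$GLY_p$}
\int_X|\nabla_xh_t(x,y)|^p\,e^{\gamma d(x,y)^2/t}\,d\mu(x)\le\frac{C}{t^{p/2}V(y,\sqrt t)^{p-1}} .
\end{equation}
Its endpoint version requires, for all $t>0$ and a.e.\ $x,y$, that
\begin{equation}\tag{$GLY_\infty$}
|\nabla_xh_t(x,y)|\le\frac{C}{\sqrt t\,V(y,\sqrt t)}\,e^{-c\,d(x,y)^2/t}.
\end{equation}
\end{defn}

\begin{thm}\label{main}
Let $(X,d,\mu,\E)$ be a non-compact Dirichlet metric measure space satisfying $(D)$ and $(UE)$, and let $p\in[2,\infty]$. Then $(RH_p)$, $(GLY_p)$ and $(G_p)$ are equivalent.
\end{thm}

\begin{thm}\label{main-BE}
Assume in addition $(P_{\infty,\loc})$. Then $(RH_\infty)$, $(GLY_\infty)$ and $(G_\infty)$ are equivalent to the existence of $C,c>0$ such that
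\begin{equation}\tag{$GBE$}
|\nabla H_tf|^2\le C\,H_{ct}(|\nabla f|^2)\quad\text{a.e., for all }f\in W^{1,2}(X)\text{ and }t>0 .
\end{equation}
\end{thm}

These statements contain Theorems 1.2 and 1.6 of \cite{CJKS}. There the conclusion of Theorem \ref{main} is obtained under the extra hypothesis $(P_{2,\loc})$ for $p<\infty$, and $(P_{\infty,\loc})$ for $p=\infty$.

Let us compare the proofs. The longest part of \cite{CJKS} derives from $(RH_p)$ a gradient estimate for the Poisson equation. Following \cite{JKY,Ji}, a solution $f$ is compared with its harmonic replacements on shrinking balls, and the \emph{differences} $f(x)-f(y)$ are estimated. This calls for local Poincar\'e inequalities, local boundedness and continuity of solutions, potential estimates and, when $p<\infty$, dyadic cubes and Haj\l asz gradients. The Poisson estimate has since been adapted to other settings in \cite{DRY,GY,BCC}.

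We keep the harmonic replacements but add up their \emph{gradients}. Consecutive replacements differ by a small harmonic function, so $(RH_p)$ makes the series converge in $L^p$. The remainder only has to vanish almost everywhere, and an $L^2$ energy estimate ensures this. None of the tools just listed is needed. The resulting Proposition \ref{poisson} concerns bounded data only, which is enough for the heat kernel.

For $(G_p)\Rightarrow(RH_p)$ we keep the idea of \cite{CJKS} that finite propagation speed gives a reproducing formula for harmonic functions. We use it to extend a harmonic function to a bounded function with bounded Laplacian, which makes the weighted multiplier estimates of \cite{CJKS} unnecessary.

For $(GLY_\infty)\Rightarrow(GBE)$, the route in \cite{CJKS} passes through $(P_2)$. We use instead a pointwise form of Ledoux's duality argument \cite{Le}, which gives $|\nabla H_tf|\le CH_{ct}|\nabla f|$. When the heat kernel is positive and continuous, Baudoin and Yang \cite{BY} have recently obtained this inequality even with $c=1$, by way of a differential Li--Yau inequality.

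\subsection{Application to Riesz transforms}

Condition $(R_p)$ states that $|\nabla\LL^{-1/2}|$ is bounded on $L^p$. The next result is \cite[Theorem 1.9]{CJKS}; see also \cite{ACDH,AC,BF}.

\begin{thm}\label{main-R}
Let $(X,d,\mu,\E)$ be a non-compact Dirichlet metric measure space satisfying $(D)$ and $(UE)$. Let $p\in(2,\infty)$ and assume $(P_p)$. Then $(RH_p)$, $(G_p)$ and $(R_p)$ are equivalent.
\end{thm}

The proof in \cite{CJKS} relies on the main theorem of \cite{ACDH}, on the Keith--Zhong theorem \cite{KeZ}, and on the passage from $(P_p)$ to $(P_2)$ in \cite{BCF,BF}. We use none of these results. We apply Gehring's lemma and then the comparison method of Caffarelli and Peral \cite{CP}, which Shen \cite{Sh} brought to Riesz transforms. Harmonic replacement was used for a similar purpose by Bernicot and Frey \cite{BF}.

Since $(D)$ and $(P_2)$ imply $(UE)$ \cite{St2,St3}, and $(P_2)$ implies $(P_p)$ for $2\le p\le\infty$, all three theorems apply under $(D)$ and $(P_2)$.

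\subsection{Plan of the paper}

Section 2 lists the standard facts that we quote and proves two lemmas on harmonic functions. Section 3 contains the estimate for the Poisson equation. Theorems \ref{main} and \ref{main-BE} are proved in Section 4, and Theorem \ref{main-R} in Section 5.

From now on $(D)$ and $(UE)$ are in force. Functions are real-valued, and $\|\nabla f\|_p$ is the $L^p$-norm of $|\nabla f|$. The positive constants $C,c$ depend only on the exponents and on the constants in the hypotheses, and may change at each occurrence.

\section{Preliminaries}

\subsection{Standard facts}

Let $\M$ be the uncentred maximal operator over open balls. By $(D)$ it is of weak type $(1,1)$, Lebesgue's differentiation theorem holds, and $V(x,R)\le C(R/r)^QV(x,r)$ for some $Q$ and all $R\ge r$. Put
$$g_t(x,y)=V(y,\sqrt t)^{-1}e^{-d(x,y)^2/t}.$$
The following consequences of $(D)$ will be used freely:
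$$\int g_t(x,y)|f(x)|\,d\mu(x)\le C\M f(y),\qquad g_t(x,y)\le Cg_{2t}(y,x).$$
Moreover, for fixed $A\ge1$, we have $g_s\le C_Ag_t$ if $t/A\le s\le t$, and $g_t(x,y)\le C_Ag_{2t}(x',y')$ if $d(x,x'),d(y,y')\le A\sqrt t$.

We quote four facts about Dirichlet spaces.

\begin{itemize}
\item[(F1)] The map $f\mapsto|\nabla f|$ is subadditive, and $|\nabla f|=0$ a.e.\ on $\{f=0\}$. If $\theta$ is $1$-Lipschitz, $\theta(0)=0$ and $f\in W^{1,2}(X)$, then $\theta\circ f\in W^{1,2}(X)$ and $|\nabla(\theta\circ f)|\le|\nabla f|$. An $L$-Lipschitz function $f$ on $X$ lies in $W^{1,2}_\loc(X)$, and $|\nabla f|\le L$. See \cite[Chapter I]{BH} and \cite[Theorem 2.1]{KoZ}.
\item[(F2)] $H_t1=1$; see \cite[Theorem 4]{St1}.
\item[(F3)] For each $t>0$ and a.e.\ $y$, the function $f=h_t(\cdot,y)$ belongs to $\D(\LL)$, and $|f|+t|\LL f|\le Cg_{Ct}(\cdot,y)$. This is the Gaussian bound for $\partial_th_t$; see \cite[Theorem 2.6]{St2} and \cite{Da}.
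\item[(F4)] If $\varphi\in L^2$ is supported in a closed set $E$ and $s>0$, then $\cos(s\sqrt\LL)\varphi$ is supported in $\{d(\cdot,E)\le s\}$. See \cite[Theorem 0.1]{St2} together with \cite{Si} or \cite[Theorem 3.4]{CS08}.
\end{itemize}

For bounded $f$ with bounded support, $H_tf=\int h_t(\cdot,y)f(y)\,d\mu(y)$ is a Bochner integral in $W^{1,2}(X)$. Hence
\begin{equation}\label{kernel}
|\nabla H_tf|(x)\le\int|\nabla_xh_t(x,y)|\,|f(y)|\,d\mu(y).
\end{equation}
By truncation and dominated convergence, \eqref{kernel} extends, with $H_tf\in W^{1,2}_\loc(X)$, to every $f\in L^2+L^\infty$ for which the right-hand side is in $L^2_\loc$.

\subsection{Replacement and extension of harmonic functions}

The first lemma is standard; compare \cite{BCF,BF}.

\begin{lem}\label{replace}
Let $B$ be a ball of radius $r$. Then
\begin{equation}\label{friedrichs}
\|v\|_2\le Cr\|\nabla v\|_2\qquad\text{for all }v\in W^{1,2}_0(B).
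\end{equation}
Every $f\in W^{1,2}(X)$ splits as $f=u+v$, with $u$ harmonic in $B$ and $v\in W^{1,2}_0(B)$. If $f\in\D(\LL)$, then
\begin{equation}\label{energy}
r^{-1}\|v\|_2+\|\nabla v\|_2\le Cr\|\LL f\|_{L^2(B)} .
\end{equation}
\end{lem}

\begin{proof}
Given $x$ and $\rho$, choose $z$ with $d(x,z)=2\rho$. Then
$$V(x,3\rho)\ge V(x,\rho)+V(z,\rho)\ge(1+c)V(x,\rho).$$
In particular $\mu(X)=\infty$. Iterating, we find a constant $K$ such that, for $t=Kr^2$, $(UE)$ gives $h_t\le 1/(2\mu(B))$ on $B\times B$. For $v\in W_0^{1,2}(B)$, the spectral theorem and the Cauchy--Schwarz inequality now give
$$\|v\|_2^2=\int v\,(v-H_tv)\,d\mu+\int v\,H_tv\,d\mu\le t\,\E(v,v)+\tfrac12\|v\|_2^2 .$$
This is \eqref{friedrichs}.

Thus $(W_0^{1,2}(B),\E)$ is a Hilbert space. Let $v$ represent the functional $\E(f,\cdot)$ on it. Then $u=f-v$ is harmonic in $B$. If $f\in\D(\LL)$, then $\|\nabla v\|_2^2=\int_Bv\,\LL f\,d\mu$, and \eqref{energy} follows from \eqref{friedrichs}.
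\end{proof}

The identity $w=u$ in the next lemma is the reproducing formula of \cite{CJKS}. We include a proof.

\begin{lem}\label{extend}
Let $u$ be harmonic in $2B$, where $B$ has radius $r$. There is $w\in\D(\LL^2)$ such that $w=u$ on $B$, both $w$ and $\LL w$ vanish outside $3B$, and
$$\|w\|_\infty+r^2\|\LL w\|_\infty\le C\fint_{2B}|u|\,d\mu .$$
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty(0,\frac12)$ with integral $1$. Let $\Phi(\lambda)=\int\eta(s)\cos(s\lambda)\,ds$, which is a Schwartz function, and set $w=\Phi(r\sqrt\LL)(u\one_{2B})$. Since also $\lambda^2\Phi(\lambda)=-\int\eta''(s)\cos(s\lambda)\,ds$, (F4) shows that $w$ and $\LL w$ vanish outside $3B$.

Let $\varphi\in L^2(B)$ and $0<s<r/2$. By the spectral theorem,
$$\varphi-\cos(s\sqrt\LL)\varphi=\LL\psi,\qquad\text{where }\ \psi=\int_0^s(s-\tau)\cos(\tau\sqrt\LL)\varphi\,d\tau\in\D(\LL).$$
By (F4), $\psi$ and $\LL\psi$ have compact support in $2B$. Near that support $u$ agrees with an element of $W^{1,2}(X)$, so
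$$\int_{2B}u\,\LL\psi\,d\mu=\int_{2B}\langle\nabla u,\nabla\psi\rangle\,d\mu=0 .$$
As $\varphi$ is arbitrary, $\cos(s\sqrt\LL)(u\one_{2B})=u$ on $B$. Averaging in $s$ gives $w=u$ on $B$.

Finally, fix an integer $N>Q/4$ and put
$$R=(1+r^2\LL)^{-N}=\frac1{(N-1)!}\int_0^\infty s^{N-1}e^{-s}H_{sr^2}\,ds .$$
For a.e.\ $x\in3B$ we have $\|h_{sr^2}(x,\cdot)\|_2^2\le C/V(x,r\sqrt s)\le C(1+s^{-Q/2})/\mu(B)$. Therefore
$$\|R\one_{3B}\|_{1\to2}=\|\one_{3B}R\|_{2\to\infty}\le C\mu(B)^{-1/2}.$$
For $j=0,1$ we can write $(r^2\LL)^j\Phi(r\sqrt\LL)=RS_jR$ with $\|S_j\|_{2\to2}\le C$, because $\Phi$ decays rapidly. Hence $\|(r^2\LL)^jw\|_\infty\le C\mu(B)^{-1}\|u\|_{L^1(2B)}$.
\end{proof}

\section{A gradient estimate for the Poisson equation}

The following proposition is the main step of the paper.

\begin{prop}\label{poisson}
Assume $(RH_p)$ for some $p\in[2,\infty]$. For every $f\in\D(\LL)$ and every ball $B=B(x_0,r)$,
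$$\Big(\fint_B|\nabla f|^p\,d\mu\Big)^{1/p}\le\frac Cr\fint_{4B}|f|\,d\mu+Cr\|\LL f\|_{L^\infty(4B)} .$$
\end{prop}

\begin{proof}
Write $m=\|\LL f\|_{L^\infty(4B)}$, which we may assume finite, and $r_k=2^{-k}r$.

\medskip
{\bf Step 1.} {\it A tree of balls.}
Let $Z_0=\{x_0\}$. For $k\ge1$, let $Z_k$ be a maximal subset of $B$ whose points are at mutual distance at least $r_k$. Put $\B_k=\{B(z,2r_k):z\in Z_k\}$. Every point of $B$ is at distance less than $r_k$ from $Z_k$, and the balls $B(z,r_k/2)$, $z\in Z_k$, are disjoint subsets of $2B$. So $\B_k$ is a finite cover of $B$, and
\begin{equation}\label{packing}
\sum_{D\in\B_k}\mu(D)\le C\mu(B).
\end{equation}
For $D=B(z,2r_k)\in\B_k$ with $k\ge1$, choose $z^*\in Z_{k-1}$ with $d(z,z^*)<r_{k-1}$, and call $D^*=B(z^*,2r_{k-1})$ the parent of $D$. Then $D\subset D^*$ and $2D\subset2D^*\subset4B$.

\medskip
{\bf Step 2.} {\it Comparison with the parent.}
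For $D\in\B_k$, let $f=u_D+v_D$ be the splitting of Lemma \ref{replace} on the ball $2D$. By \eqref{energy},
\begin{equation}\label{small}
\fint_{2D}|v_D|\,d\mu\le Cr_k^2m,\qquad\|\nabla v_D\|_2^2\le Cr_k^2m^2\mu(D).
\end{equation}
If $k\ge1$, the function $u_D-u_{D^*}=v_{D^*}-v_D$ is harmonic in $2D$. Hence $(RH_p)$, \eqref{small} and $(D)$ give
\begin{equation}\label{step}
\Big(\fint_D|\nabla(u_D-u_{D^*})|^p\,d\mu\Big)^{1/p}\le Cr_km .
\end{equation}

\medskip
{\bf Step 3.} {\it Summation.}
Define
$$a_0=\one_{2B}|\nabla u_{2B}|,\qquad a_k=\max_{D\in\B_k}\one_D|\nabla(u_D-u_{D^*})|\quad(k\ge1),\qquad b_k=\max_{D\in\B_k}|\nabla v_D| .$$
A point of $B$ lies in some $D_n\in\B_n$, and hence in all its ancestors $D_{n-1},\dots,D_0=2B$. Since
$$f=u_{D_0}+\sum_{k=1}^n(u_{D_k}-u_{D_{k-1}})+v_{D_n},$$
we get $|\nabla f|\le a_0+\dots+a_n+b_n$ a.e.\ on $B$. By \eqref{packing} and \eqref{small}, $\sum_n\|b_n\|_2^2<\infty$, so $b_n\to0$ a.e. Thus
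$$|\nabla f|\le\sum_{k\ge0}a_k\qquad\text{a.e.\ on }B .$$
By \eqref{packing} and \eqref{step}, $\|a_k\|_p\le C2^{-k}rm\,\mu(B)^{1/p}$ for $k\ge1$. By $(RH_p)$ and \eqref{small},
$$\|a_0\|_p\le C\mu(B)^{1/p}\Big(\frac1r\fint_{4B}|f|\,d\mu+rm\Big).$$
Minkowski's inequality finishes the proof.
\end{proof}

\section{Elliptic and parabolic estimates}

\subsection{From harmonic functions to the heat semigroup}

The two deductions in this subsection follow \cite{CJKS} and \cite{ACDH}.

\begin{prop}\label{RH-G}
For $p\in[2,\infty]$, we have $(RH_p)\Rightarrow(GLY_p)\Rightarrow(G_p)$.
\end{prop}

\begin{proof}
Assume $(RH_p)$. Apply Proposition \ref{poisson} to $f=h_t(\cdot,y)$ on a ball $B$ of radius $\sqrt t$. By (F3),
$$\Big(\fint_B|\nabla_xh_t(x,y)|^p\,d\mu(x)\Big)^{1/p}\le Ct^{-1/2}\inf_{x\in B}g_{Ct}(x,y).$$
Cover $X$ by countably many such balls, with bounded overlap. For $p=\infty$ we obtain $(GLY_\infty)$. For $p<\infty$, note that $e^{\gamma d(x,y)^2/t}\le Ce^{2\gamma d(x',y)^2/t}$ when $x,x'\in B$ and $\gamma\le1$. Summing over the balls, we get, for small $\gamma$,
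$$\int|\nabla_xh_t(x,y)|^pe^{\gamma d(x,y)^2/t}\,d\mu(x)\le \frac C{t^{p/2}}\int g_{Ct}(x,y)^pe^{2\gamma d(x,y)^2/t}\,d\mu(x)\le\frac{C}{t^{p/2}V(y,\sqrt t)^{p-1}} .$$

Now assume $(GLY_p)$. If $p=\infty$, then $(G_\infty)$ is immediate from \eqref{kernel}. If $p<\infty$, let $\omega(x,y)=V(y,\sqrt t)^{p-1}e^{\gamma d(x,y)^2/t}$, so that $\int\omega(x,y)^{-1/(p-1)}\,d\mu(y)\le C$. By \eqref{kernel} and H\"older's inequality,
$$|\nabla H_tf|(x)^p\le C\int|\nabla_xh_t(x,y)|^p\,\omega(x,y)\,|f(y)|^p\,d\mu(y).$$
Integration in $x$ gives $(G_p)$.
\end{proof}

\subsection{From the heat semigroup to harmonic functions}

\begin{prop}\label{G-RH}
For $p\in[2,\infty]$, we have $(G_p)\Rightarrow(RH_p)$.
\end{prop}

\begin{proof}
Let $u$ be harmonic in $2B$, where $B$ has radius $r$, and let $w$ be given by Lemma \ref{extend}. The identity $w=H_{r^2}w+\int_0^{r^2}H_s\LL w\,ds$ holds in $W^{1,2}(X)$. So $(G_p)$ yields
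$$\|\nabla u\|_{L^p(B)}\le\|\nabla w\|_p\le\frac Cr\|w\|_p+Cr\|\LL w\|_p\le\frac Cr\,\mu(B)^{1/p}\fint_{2B}|u|\,d\mu .\qedhere$$
\end{proof}

Propositions \ref{RH-G} and \ref{G-RH} prove Theorem \ref{main}.

\subsection{The generalised Bakry--\'Emery condition}

We first recall why a gradient bound gives a lower bound for the heat kernel. The argument is classical; see \cite{CS10,BCF}.

\begin{lem}\label{lower}
If $(GLY_\infty)$ and $(P_{\infty,\loc})$ hold, then $h_t\ge c\,g_{ct}$ a.e., for all $t>0$.
\end{lem}

\begin{proof}
Summing $(P_{\infty,\loc})$ over shrinking balls shows that a bounded function with bounded gradient has a continuous representative. By the definition of $d$ and $(GLY_\infty)$, the representative of $h_t(\cdot,y)$ is therefore Lipschitz with constant $C/(\sqrt t\,V(y,\sqrt t))$.

Let $B=B(z,\ez\sqrt t)$ with $\ez\le1$, and let $\phi=\one_B/\mu(B)$. By (F2) and $(UE)$, the function $H_{t/2}\phi$ has integral at least $1/2$ over $B(z,C\sqrt t)$. Hence
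$$\fint_B\fint_Bh_t\,d\mu\,d\mu=\|H_{t/2}\phi\|_2^2\ge\frac{c}{V(z,\sqrt t)},$$
with $c$ independent of $\ez$. By symmetry and the Lipschitz bound, the essential oscillation of $h_t$ on $B\times B$ is at most $C\ez/V(z,\sqrt t)$. Fixing $\ez$ small, we get $h_t\ge c/V(z,\sqrt t)$ a.e.\ on $B\times B$, for all $z$ and $t$.

Given $x,y$, let $n$ be the least positive integer with $n\ge4d(x,y)^2/(\ez^2t)$, and put $\rho=\frac\ez2\sqrt{t/n}$. Along a geodesic, choose $z_0=x,\dots,z_n=y$ with $d(z_{i-1},z_i)\le\rho$, and let $B_i=B(z_i,\rho)$. Then $h_{t/n}\ge c/\mu(B_i)$ a.e.\ on $B_{i-1}\times B_i$. The semigroup law gives $h_t\ge c^n/V(y,\sqrt t)$ a.e.\ on $B_0\times B_n$. Since $n\le1+Cd(x,y)^2/t$, and countably many such products cover $X\times X$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-BE}]
By Theorem \ref{main}, it suffices to compare $(GBE)$ with $(GLY_\infty)$.

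\medskip
{\bf Step 1.} $(GBE)\Rightarrow(GLY_\infty)$. We argue as in \cite[Lemma 3.3]{ACDH}. The spectral theorem gives $(G_2)$, so $(GLY_2)$ holds by Theorem \ref{main}. By $(UE)$ and the triangle inequality,
$$h_{ct}(x,z)\le \frac{C}{V(x,\sqrt t)}\,e^{-c'd(x,y)^2/t}\,e^{\gamma d(z,y)^2/t}$$
for some $c'>0$. Applying $(GBE)$ to $h_t(\cdot,y)$, and then $(GLY_2)$, we obtain
$$|\nabla_xh_{2t}(x,y)|^2\le C\int h_{ct}(x,z)|\nabla_zh_t(z,y)|^2\,d\mu(z)\le\frac{Ce^{-c'd(x,y)^2/t}}{t\,V(x,\sqrt t)V(y,\sqrt t)} .$$
By $(D)$, this is $(GLY_\infty)$.

\medskip
{\bf Step 2.} $(GLY_\infty)\Rightarrow(GBE)$. By \eqref{kernel} and Lemma \ref{lower}, there is $a>0$ such that
\begin{equation}\label{dom}
|\nabla H_t\psi|\le Ct^{-1/2}H_{at}|\psi|\qquad\text{for all }\psi\in L^2+L^\infty .
\end{equation}
For $\phi\in W^{1,2}(X)$ and $\psi\in L^2$, this gives
$$\Big|\int\psi\,\LL H_s\phi\,d\mu\Big|=|\E(\phi,H_s\psi)|\le Cs^{-1/2}\int|\psi|\,H_{as}|\nabla\phi|\,d\mu .$$
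Thus $|\LL H_s\phi|\le Cs^{-1/2}H_{as}|\nabla\phi|$, and so $|H_t\phi-\phi|\le C\int_0^ts^{-1/2}H_{as}|\nabla\phi|\,ds$.

Let $f\in W^{1,2}(X)$ and $\lambda\in\mathbb R$, and take $\phi=|f-\lambda|-|\lambda|$. By (F1) and (F2),
\begin{equation}\label{potential}
H_t|f-\lambda|(y)\le|f(y)-\lambda|+C\int_0^ts^{-1/2}H_{as}|\nabla f|(y)\,ds .
\end{equation}
Next apply \eqref{dom} to $\psi=f-\lambda$. By (F2) and the two-sided Gaussian bounds, there is $b>0$ such that, for a.e.\ $x$ and a.e.\ $y\in B(x,\sqrt t)$,
\begin{equation}\label{shift}
|\nabla H_tf|(x)\le Ct^{-1/2}H_{at}|f-\lambda|(x)\le Ct^{-1/2}H_{bt}|f-\lambda|(y).
\end{equation}
All terms in \eqref{potential} and \eqref{shift} are continuous in $\lambda$, so the exceptional null sets can be chosen independently of $\lambda$. We may therefore take $\lambda=f(y)$ in \eqref{shift}, and in \eqref{potential} at time $bt$.

Average over $y\in B(x,\sqrt t)$, where $V(x,\sqrt t)^{-1}\le Ch_t(x,y)$. This gives
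$$|\nabla H_tf|(x)\le Ct^{-1/2}\int_0^{bt}s^{-1/2}H_{t+as}|\nabla f|(x)\,ds\le CH_{Ct}|\nabla f|(x),$$
because $h_{t+as}\le Ch_{Ct}$ for $0<s\le bt$. Jensen's inequality yields $(GBE)$.
\end{proof}

\section{Riesz transforms}

In this section $p\in(2,\infty)$. We use $(R_p)$ in the form
\begin{equation}\label{Rp}
\|\nabla f\|_p\le C\|\LL^{1/2}f\|_p,\qquad f\in W^{1,2}(X).
\end{equation}
To recover the usual form for $\psi\in L^2\cap L^p$, take $f=\LL^{-1/2}(\psi-H_T\psi)$, let $T\to\infty$, and use Fatou's lemma. Here $H_T\psi\to0$ in $L^2$, by $(UE)$ and $\mu(X)=\infty$. We also need the spectral formula
\begin{equation}\label{sqrt}
\LL^{1/2}v=\frac1{2\sqrt\pi}\int_0^\infty(v-H_sv)\,\frac{ds}{s^{3/2}},\qquad v\in W^{1,2}(X).
\end{equation}

\subsection{Self-improvement of $(RH_p)$}

We quote Gehring's lemma for doubling measures \cite[Theorem 3.22]{BB} in the following form. Given $s,\sigma,A>1$, there are $s'>s$, $\kappa\ge2$ and $C$ with this property. If $0\le w\in L^s_\loc(\kappa B)$ satisfies $(\fint_Dw^s\,d\mu)^{1/s}\le A\fint_{\sigma D}w\,d\mu$ for all balls $D$ with $\sigma D\subset\kappa B$, then $(\fint_Bw^{s'}d\mu)^{1/s'}\le C\fint_{\kappa B}w\,d\mu$.

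The next lemma is needed only because we assume $(P_p)$ rather than $(P_2)$. The device of averaging Lipschitz truncations is borrowed from Keith and Zhong \cite{KeZ}.

\begin{lem}\label{interp}
Assume $(P_p)$. For each $\ez>0$ there is $C_\ez$ such that, for every ball $B$ of radius $r$ and every $u\in W^{1,p}(5B)$,
$$\frac1r\fint_B|u-u_B|\,d\mu\le\ez\Big(\fint_{5B}|\nabla u|^p\,d\mu\Big)^{1/p}+C_\ez\Big(\fint_B|\nabla u|^2\,d\mu\Big)^{1/2}.$$
\end{lem}

\begin{proof}
If $|\nabla u|=0$ on $5B$, the claim follows from $(P_p)$. Otherwise we rescale so that $r=1$, $\mu(B)=1$ and $\|\nabla u\|_{L^p(5B)}=1$. Let $G=\M(\one_{5B}|\nabla u|^p)^{1/p}$, redefined as $+\infty$ off the Lebesgue points of $u$. Summing $(P_p)$ over shrinking balls, as in \cite[Theorem 3.2]{HK}, gives
$$|u(x)-u(y)|\le Cd(x,y)(G(x)+G(y)),\qquad x,y\in B,\ x\ne y .$$
Let $U_j=\{x\in B:G(x)>2^j\}$. The weak type of $\M$ gives $\mu(U_j)\le C2^{-jp}$ and $\int_{U_j}G\,d\mu\le C2^{-j}$ for $j\ge0$.

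Take $k$ large and $k<j\le2k$, so that $U_j\ne B$. Extend $u|_{B\setminus U_j}$ to a $C2^j$-Lipschitz function $u_j$ on $X$. Comparison with a point of $B\setminus U_j$ shows that $|u-u_j|\le CG\one_{U_j}$ on $B$. By (F1),
$$|\nabla u_j|\le\min(|\nabla u|,C4^k)+C2^j\one_{U_j}\qquad\text{a.e.\ on }B .$$
A finite sum of distinct powers of $2$ is at most twice its largest term. Hence
$$\Big\|\sum_{j=k+1}^{2k}2^j\one_{U_j}\Big\|_p^p\le2^p\sum_{j=k+1}^{2k}2^{jp}\mu(U_j)\le Ck .$$
Applying $(P_p)$ to $w=\frac1k\sum_{j=k+1}^{2k}u_j$, we find
$$\fint_B|u-u_B|\,d\mu\le2\|u-w\|_{L^1(B)}+C\|\nabla w\|_{L^p(B)}\le C2^{-k}+Ck^{1/p-1}+C4^k\|\nabla u\|_{L^2(B)}^{2/p}.$$
Choose $k$ large in terms of $\ez$, and apply Young's inequality to the last term.
\end{proof}

\begin{prop}\label{open}
Assume $(P_p)$ and $(RH_p)$. There are $q>p$ and $\kappa\ge2$ such that, whenever $u$ is harmonic in $\kappa B$,
$$\Big(\fint_B|\nabla u|^q\,d\mu\Big)^{1/q}\le C\Big(\fint_{\kappa B}|\nabla u|^2\,d\mu\Big)^{1/2}.$$
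\end{prop}

\begin{proof}
By Gehring's lemma with $w=|\nabla u|^2$, $s=p/2$ and $\sigma=40$, it suffices to prove that
\begin{equation}\label{RHtilde}
\Big(\fint_D|\nabla u|^p\,d\mu\Big)^{1/p}\le C\Big(\fint_{20D}|\nabla u|^2\,d\mu\Big)^{1/2}
\end{equation}
when $u$ is harmonic in $40D$. Under $(P_2)$ this follows at once from $(RH_p)$ for $u-u_{2D}$. In general we use a standard absorption argument; compare \cite{Sim}.

Write $20D=B(x_0,R)$. By Lemma \ref{extend} and $(RH_p)$, we have $u\in W^{1,p}(20D)$. For $x\in20D$, let $B_x$ be the ball with centre $x$ and radius $(R-d(x,x_0))/20$. Since $p>2$, the quantity
$$S=\sup_{x\in20D}\ \mu(B_x)^{1/2}\Big(\fint_{B_x}|\nabla u|^p\,d\mu\Big)^{1/p}$$
is finite. Apply $(RH_p)$ to $u-u_{2B_x}$, and then Lemma \ref{interp} on $2B_x$. As $10B_x\subset20D$, we obtain
$$\Big(\fint_{B_x}|\nabla u|^p\,d\mu\Big)^{1/p}\le C\ez\Big(\fint_{10B_x}|\nabla u|^p\,d\mu\Big)^{1/p}+C_\ez\Big(\fint_{2B_x}|\nabla u|^2\,d\mu\Big)^{1/2}.$$
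For $y\in10B_x$, the radius of $B_y$ is between $1/2$ and $3/2$ times that of $B_x$. So $10B_x$ is covered by a bounded number of balls $B_y$, each of measure comparable to $\mu(B_x)$. It follows that $S\le C\ez S+C_\ez\|\nabla u\|_{L^2(20D)}$. For small $\ez$ the first term is absorbed. Since $B_{x_0}=D$, this proves \eqref{RHtilde}.
\end{proof}

\subsection{Boundedness of the Riesz transform}

\begin{lem}\label{compare}
Let $f\in W^{1,2}(X)$ and $\psi=\LL^{1/2}f$. If $f=u+v$ is the splitting of Lemma \ref{replace} on a ball $B$, then
$$\fint_B|\nabla v|^2\,d\mu\le C\M(\psi^2)(z)\qquad\text{for every }z\in B .$$
\end{lem}

\begin{proof}
Let $r$ be the radius of $B$. Write $\psi=\psi_0+\psi_1$, where $\psi_0=\psi\one_{2B}$. We have
$$\|\nabla v\|_2^2=\E(f,v)=\int\psi\,\LL^{1/2}v\,d\mu,$$
and $\psi_0$ contributes at most $\|\psi\|_{L^2(2B)}\|\nabla v\|_2$.

If $x\in B$ and $y\notin2B$, then $d(x,y)\ge r$ and $d(z,y)\le3d(x,y)$. So $(UE)$ gives $|H_s\psi_1|\le Ce^{-cr^2/s}\M\psi(z)$ on $B$. Since $v\psi_1=0$, \eqref{sqrt} and \eqref{friedrichs} yield
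$$\Big|\int\psi_1\LL^{1/2}v\,d\mu\Big|\le C\M\psi(z)\|v\|_1\int_0^\infty e^{-cr^2/s}\frac{ds}{s^{3/2}}\le C\M\psi(z)\,\mu(B)^{1/2}\|\nabla v\|_2 .$$
The lemma follows, because $(\M\psi)^2\le\M(\psi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-R}]
By Theorem \ref{main}, it suffices to prove the two implications below.

\medskip
{\bf Step 1.} $(R_p)\Rightarrow(G_p)$. By (F3), $\|\LL H_t\|_{p\to p}\le C/t$, so $\|(I-H_s)H_t\|_{p\to p}\le C\min(1,s/t)$. Then \eqref{sqrt} gives $\|\LL^{1/2}H_t\|_{p\to p}\le Ct^{-1/2}$, and $(G_p)$ follows from \eqref{Rp}.

\medskip
{\bf Step 2.} $(RH_p)\Rightarrow(R_p)$. Let $f\in W^{1,2}(X)$ with $\psi=\LL^{1/2}f\in L^p$, and take $q,\kappa$ from Proposition \ref{open}. For $K>1$ and $\delta\in(0,1)$ to be chosen, put
$$F=\max(|\nabla f|,|\psi|/\delta),\qquad\Omega_\lambda=\{\M(F^2)>\lambda^2\}\quad(\lambda>0).$$
The set $\Omega_\lambda$ is open and has finite measure, so it is not $X$. Let $\rho(x)=d(x,X\setminus\Omega_\lambda)$, and choose a maximal disjoint family of balls $B(x_i,\rho(x_i)/10)$ with $x_i\in\Omega_\lambda$. Since $\rho$ is $1$-Lipschitz, the balls $B_i=B(x_i,\rho(x_i))$ cover $\Omega_\lambda$. By $(D)$, $\sum_i\mu(B_i)\le C\mu(\Omega_\lambda)$.

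Split $f=u_i+v_i$ on $\kappa B_i$. This ball contains a point outside $\Omega_\lambda$, so Lemma \ref{compare} gives
$$\fint_{\kappa B_i}|\nabla v_i|^2\,d\mu\le C\delta^2\lambda^2,\qquad\text{and hence}\qquad\fint_{\kappa B_i}|\nabla u_i|^2\,d\mu\le C\lambda^2 .$$
By Proposition \ref{open}, $\fint_{B_i}|\nabla u_i|^q\,d\mu\le C\lambda^q$.

The set $\{|\nabla f|>K\lambda\}$ lies in $\Omega_\lambda$ up to a null set. At almost every point of it, one of $|\nabla u_i|$ and $|\nabla v_i|$ is at least $|\nabla f|/2$, so that
$$|\nabla f|^2\le4|\nabla v_i|^2+C(K\lambda)^{2-q}|\nabla u_i|^q .$$
Integrate over $B_i\cap\{|\nabla f|>K\lambda\}$, sum in $i$, and use the weak type of $\M$:
$$\int_{\{|\nabla f|>K\lambda\}}|\nabla f|^2\,d\mu\le C(\delta^2+K^{2-q})\lambda^2\mu(\Omega_\lambda)\le C(\delta^2+K^{2-q})\int_{\{F>\lambda/2\}}F^2\,d\mu .$$
Multiply by $\lambda^{p-3}$ and integrate over $0<\lambda<N$. In terms of the finite quantity $I_N=\int|\nabla f|^2\min(|\nabla f|,N)^{p-2}\,d\mu$, we obtain
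$$I_N\le C\big(\delta^2K^{p-2}+K^{p-q}\big)\big(I_N+\delta^{-p}\|\psi\|_p^p\big),$$
where $C$ does not depend on $K$, $\delta$ or $N$. Since $q>p$, we can choose first $K$ and then $\delta$ so that $C(\delta^2K^{p-2}+K^{p-q})\le\frac12$. Then $I_N\le\delta^{-p}\|\psi\|_p^p$, and letting $N\to\infty$ proves \eqref{Rp}.
\end{proof}

\end{document}
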